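\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\pa}{\partial}
\newcommand{\RR}{{\mathbb{R}}}

\begin{document}

\title[Regularity of the hyperbolic radius]{A short proof of the boundary
regularity of the hyperbolic radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kichenassamy proved that the hyperbolic radius of a bounded
$C^{2+\alpha}$ domain in $\RR^n$, $n\geq 3$, is $C^{2+\alpha}$ up to
the boundary. We derive this theorem from the maximum principle and
the classical interior estimates. After division by an explicit
approximate solution, a one-term barrier controls the error on both
sides. No regularity theory for degenerate equations is used, and no
auxiliary problem is solved.
\end{abstract}
\maketitle

% ----------------------------------------------------------------

\section{Introduction}

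\subsection{Main result}
Fix $n\geq 3$, $0<\alpha<1$, and a bounded domain $\Omega\subset\RR^n$
with $C^{2+\alpha}$ boundary. Among the positive solutions of
\begin{equation}\label{eq:LN}
\Delta u=n(n-2)u^p\quad\text{in }\Omega,\qquad p=\frac{n+2}{n-2},
\end{equation}
there is a largest one, which is smooth in $\Omega$ \cite{LN}. We call
it $u$, and we call
\[
v:=u^{-1/m},\qquad m:=\frac{n-2}2,
\]
the \emph{hyperbolic radius}. Write $d$ for the signed distance to
$\pa\Omega$, positive in $\Omega$, and $\pi(x)$ for the boundary point
nearest to $x$. The mean curvature $H$ of $\pa\Omega$ is normalized to
be $1$ for the unit ball. Our purpose is a short proof of the
following theorem of Kichenassamy \cite{K05}.

\begin{theorem}\label{th:main}
The hyperbolic radius belongs to $C^{2+\alpha}(\overline\Omega)$, and
\begin{equation}\label{eq:exp}
v(x)=2d(x)-H(\pi(x))\,d(x)^2+O(d(x)^{2+\alpha})
\quad\text{as }d(x)\to0.
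\end{equation}
\end{theorem}

\subsection{Motivation}
The metric $v^{-2}|dx|^2$ is the higher-dimensional counterpart of the
Poincar\'e metric of a plane domain. In terms of $v$, equation
(\ref{eq:LN}) reads
\[
v\Delta v=\frac n2(|\nabla v|^2-4),
\]
and it degenerates on $\pa\Omega$, where $v=0$. Theorem \ref{th:main},
which answers a conjecture of Bandle and Flucher \cite{BF}, says that
$v$ is nevertheless as regular as the boundary. It is natural to ask
how much degenerate elliptic theory this requires. We shall see that
the maximum principle is enough to handle the degeneracy.

\subsection{Earlier results}
The leading term of (\ref{eq:exp}) is due to Loewner and Nirenberg
\cite{LN}. For smooth boundaries, complete expansions were obtained by
Mazzeo \cite{M} and by Andersson, Chru\'sciel and Friedrich
\cite{ACF}; see also \cite{LNX} for a fully nonlinear version, which
uses barriers and rescaling. Three lines of work are closest to ours.
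\begin{itemize}
\item Kichenassamy \cite{K04,K05} studies the Fuchsian equation
satisfied by $(v-2d)/d^2$. He inverts a half-space model operator,
patches local solutions into a solution of the linearized problem, and
concludes by comparison and three regularity theorems for Fuchsian
operators.
\item Han and Shen \cite[Theorem 4.1]{HS} prove the planar analogue of
the expansion (\ref{eq:exp}), though not the $C^{2+\alpha}$
regularity, by the maximum principle, and note that their argument
adapts to $n\geq3$. They freeze the curvature at a boundary point and
construct separate nonlinear sub- and supersolutions from
$Ad(x'^2+d^2)^{\alpha/2}+Bd^{1+\alpha}$, in principal coordinates
$(x',d)$.
\item Han and Xie \cite{HX} give a Schauder theory for linear
uniformly degenerate operators, by flattening the boundary and
combining barriers of the same type with interior estimates.
\end{itemize}
The freezing of the curvature and the shape of our barrier should be
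credited to \cite{HS}. Dividing $u$ by a power of a defining function
is standard, and so is the passage from decay to regularity by
rescaling; see \cite{HX}, and also \cite{C,GL}. What we add is a
choice of defining function for which these ideas give the whole
theorem with very little computation.

\subsection{Method of proof}
For $q\in\pa\Omega$, define $V=V_q$ and $z=z_q$ near the boundary by
\[
V:=2d-H(q)d^2,\qquad u=V^{-m}(1+z).
\]
If $\Omega$ is a ball, then $V=v$. In general $V$ is of class
$C^{2+\alpha}$, because $H(q)$ is a constant. Put
\begin{gather*}
L:=V^2\Delta-(n-2)V\nabla V\cdot\nabla,\qquad
g:=m(\Delta V+2nH(q)),\\
N(t):=n(n-2)[(1+t)^p-(1+t)].
\end{gather*}
We write $\Omega_\delta=\{0<d<\delta\}$. All constants, including
those implicit in $O(\cdot)$, depend only on $n$, $\alpha$ and
$\Omega$; in particular, they do not depend on $q$. There are three
steps.

\begin{theorem}\label{th:I}
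There is $R>0$ such that, in $\Omega_R$, we have $z=O(d)$,
$3^{-m}\leq 1+z\leq 3^m$, and
\begin{equation}\label{eq:z}
Lz=N(z)+Vg\,(1+z).
\end{equation}
Moreover, $\|g\|_{C^\alpha(\overline\Omega_R)}\leq C$ and $g(q)=0$.
\end{theorem}

\begin{theorem}\label{th:II}
There is $\rho\in(0,R)$ such that
\[
|z(x)|\leq C\,d(x)\,|x-q|^\alpha\quad\text{in }\Omega\cap B_\rho(q).
\]
\end{theorem}

\begin{theorem}\label{th:III}
If $x_0\in\Omega_{\rho/2}$, $s=d(x_0)$ and $q=\pi(x_0)$, then
\begin{gather}
|\nabla^k(v-V_q)(x_0)|\leq Cs^{2+\alpha-k}\quad\text{for }k=0,1,2,
\label{eq:jet}\\
[\nabla^2v]_{C^\alpha(B_{s/4}(x_0))}\leq C.\label{eq:semi}
\end{gather}
\end{theorem}

The expansion (\ref{eq:exp}) is the case $k=0$ of (\ref{eq:jet}). The
regularity of $v$ follows from (\ref{eq:jet}) and (\ref{eq:semi}) by
the triangle inequality.

\subsection{Organization of the paper}
The textbook facts we use are stated in Section \ref{sec:back}.
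Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III} carry out the
three steps, and Section \ref{sec:end} deduces Theorem \ref{th:main}.

% ----------------------------------------------------------------

\section{Background results}\label{sec:back}

\subsection{The distance function}
By \cite[\S14.6]{GT}, we may fix $R>0$ so that $\Omega$ has interior
and exterior tangent balls of radius $R$ at every boundary point
(hence $|H|\leq 1/R$), and so that on $\{|d|\leq R\}$ the map $\pi$ is
well defined and $d$ is $C^2$, with
\begin{equation}\label{eq:d}
|\nabla d|=1,\qquad \Delta d\,|_{\pa\Omega}=-(n-1)H.
\end{equation}
In fact $d$ is $C^{2+\alpha}$ on this set. Indeed, the inner normal
$\nu$ is $C^{1+\alpha}$; so is $\pi$, by the inverse function theorem
for $(q,t)\mapsto q+t\nu(q)$; and $\nabla d=\nu\circ\pi$. The
functions $V_q$ are therefore bounded in
$C^{2+\alpha}(\{|d|\leq R\})$, uniformly in $q$.

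\subsection{Interior estimates}
Let $B'\Subset B$ be concentric balls, and let
$\zeta\in C^{2+\alpha}(\overline B)$ satisfy
$\Delta\zeta+b\cdot\nabla\zeta=f$, where
$\|b\|_{C^\alpha(B)}\leq\Lambda$. Then
\begin{align}
\|\zeta\|_{C^1(B')}&\leq
K(\|\zeta\|_{L^\infty(B)}+\|f\|_{L^\infty(B)}),\label{eq:grad}\\
\|\zeta\|_{C^{2+\alpha}(B')}&\leq
K(\|\zeta\|_{L^\infty(B)}+\|f\|_{C^\alpha(B)}),\label{eq:sch}
\end{align}
where $K$ depends only on $n$, $\alpha$, $\Lambda$ and the two radii
\cite[Theorem 8.32 and Corollary 6.3]{GT}.

% ----------------------------------------------------------------

\section{First comparison argument and proof of Theorem \ref{th:I}}
\label{sec:I}

\subsection{Bounds for $z$}
We repeat the classical comparison with balls (see \cite{LN} and
\cite[\S3.1]{K05}). The function
\[
U_{a,t}(x):=\left|\,t-\frac{|x-a|^2}t\right|^{-m}
\]
solves $\Delta U=n(n-2)U^p$ off the sphere $\pa B_t(a)$. Given
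$x\in\Omega_R$, let $B_R(a)$ and $B_R(a')$ be the interior and
exterior tangent balls at $\pi(x)$, and let $0<t<R$. Maximality gives
$U_{a',t}\leq u$ in $\Omega$. Also $u\leq U_{a,t}$ in $B_t(a)$, since
$u-U_{a,t}$ tends to $-\infty$ on $\pa B_t(a)$ and has positive
Laplacian wherever it is positive. Now $|x-a|=R-d$ and $|x-a'|=R+d$.
Letting $t\to R$, we obtain
\[
|v-2d|\leq d^2/R\quad\text{in }\Omega_R.
\]
The same inequality holds for $V$, as $|H|\leq1/R$. Thus $v$ and $V$
both lie between $d$ and $3d$, and $V-v=O(d^2)$. The bounds for
$z=(V/v)^m-1$ follow.

\subsection{The equation for $z$}
Let $h=H(q)$. Since $|\nabla d|=1$,
\begin{equation}\label{eq:V}
|\nabla V|^2=4(1-hd)^2=4-4hV,\qquad \Delta V=2(1-hd)\Delta d-2h.
\end{equation}
Hence $g$ is bounded in $C^\alpha$, and (\ref{eq:d}) gives
$\Delta V(q)=-2nh$, that is, $g(q)=0$. For $U=V^{-m}$, the first
identity in (\ref{eq:V}) and $4m(m+1)=n(n-2)=2nm$ yield
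\[
\frac{V^2\Delta U}U=m(m+1)|\nabla V|^2-mV\Delta V=n(n-2)-Vg.
\]
Substitute $u=U(1+z)$ in (\ref{eq:LN}) and multiply by $V^2/U$. Since
$U^{p-1}=V^{-2}$, the result is
\[
Lz+[n(n-2)-Vg](1+z)=n(n-2)(1+z)^p,
\]
which is (\ref{eq:z}). \qed

% ----------------------------------------------------------------

\section{Second comparison argument and proof of Theorem \ref{th:II}}
\label{sec:II}

Take $q$ as the origin, put $r=|x|$, and work in $\Omega\cap B_R$,
where $0<d\leq r$. Our barrier is
\[
\psi:=Vr^\alpha.
\]
As $N(0)=0$ and $N'(0)=4n$, we can write $N(z)=cz$ with
$c=\int_0^1N'(tz)\,dt=4n+O(r)$. Theorem \ref{th:I} gives
$g=O(r^\alpha)$, and (\ref{eq:z}) becomes a linear inequality:
\begin{equation}\label{eq:lin}
|(L-c)z|\leq C\psi.
\end{equation}

From $\nabla r^\alpha=\alpha r^{\alpha-2}x$ and
$\Delta r^\alpha=\alpha(\alpha+n-2)r^{\alpha-2}$, we compute
\[
\frac{L\psi}\psi=V\Delta V-(n-2)|\nabla V|^2
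+\frac{\alpha V}{r^2}\bigl[(\alpha+n-2)V+(4-n)\,x\cdot\nabla V\bigr].
\]
Here $0<V\leq 2r+O(r^2)$ and $|\nabla V|^2=4+O(r)$. Since $V$ is $C^2$
on the whole ball $B_R$ and $V(0)=0$, Taylor's formula gives
$x\cdot\nabla V=V+O(r^2)$. The bracket therefore equals
$(\alpha+2)V+O(r^2)$, and
\begin{equation}\label{eq:key}
\frac{(L-c)\psi}\psi\leq 4\bigl[\alpha(\alpha+2)-2(n-1)\bigr]+Cr
\leq-4+Cr,
\end{equation}
because $\alpha<1$ and $n\geq3$.

Fix $\rho\in(0,R)$, independent of $q$, so that $c>0$ and
$(L-c)\psi\leq-\psi$ in $D:=\Omega\cap B_\rho$. Both $z$ and $\psi$
extend continuously to $\overline D$ and vanish on
$\pa\Omega\cap\overline D$. On $\Omega\cap\pa B_\rho$ we have
$|z|\leq Cd\leq C\rho^{-\alpha}\psi$. In view of (\ref{eq:lin}), there
is thus a constant $A$ such that
\[
(L-c)(A\psi\pm z)\leq0\ \text{ in }D,\qquad
A\psi\pm z\geq0\ \text{ on }\pa D.
\]
At a negative interior minimum of $A\psi\pm z$, the first inequality
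would fail, since $c>0$. Hence $|z|\leq A\psi\leq3Ad\,r^\alpha$ in
$D$. \qed

% ----------------------------------------------------------------

\section{Scaling argument and proof of Theorem \ref{th:III}}
\label{sec:III}

For $y\in B_{1/2}=B_{1/2}(0)$, the point $x=x_0+sy$ satisfies
$s/2\leq d(x)\leq|x-q|\leq3s/2<\rho$. Set
\[
\hat z(y)=z(x),\qquad \hat V(y)=V(x)/s,\qquad \hat g(y)=s\,g(x).
\]
Then $\hat V\geq1/2$ and $\|\hat V\|_{C^{2+\alpha}(B_{1/2})}\leq C$.
By Theorem \ref{th:II}, and because $g$ is bounded in $C^\alpha$ with
$g(q)=0$,
\[
\|\hat z\|_{L^\infty(B_{1/2})}+\|\hat g\|_{C^\alpha(B_{1/2})}
\leq Cs^{1+\alpha}.
\]
In the variable $y$, equation (\ref{eq:z}) is no longer degenerate:
\[
\Delta\hat z-(n-2)\frac{\nabla\hat V}{\hat V}\cdot\nabla\hat z
=f:=\frac{N(\hat z)}{\hat V^2}+\frac{\hat g\,(1+\hat z)}{\hat V}.
\]
Recall that $1+\hat z$ takes its values in $[3^{-m},3^m]$, and that
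$N$ is smooth on $(-1,\infty)$ with $N(0)=0$. Thus
$|f|\leq Cs^{1+\alpha}$, and (\ref{eq:grad}) gives
$\|\hat z\|_{C^1(B_{1/3})}\leq Cs^{1+\alpha}$. It follows that
$\|f\|_{C^\alpha(B_{1/3})}\leq Cs^{1+\alpha}$, and (\ref{eq:sch})
gives
\[
\|\hat z\|_{C^{2+\alpha}(B_{1/4})}\leq Cs^{1+\alpha}.
\]
Consequently, the function
\[
y\longmapsto (v-V)(x_0+sy)=s\hat V\bigl[(1+\hat z)^{-1/m}-1\bigr]
\]
has norm at most $Cs^{2+\alpha}$ in $C^{2+\alpha}(B_{1/4})$. Returning
to the variable $x$, we get (\ref{eq:jet}) and
$[\nabla^2(v-V)]_{C^\alpha(B_{s/4}(x_0))}\leq C$. Since $V$ is bounded
in $C^{2+\alpha}$, this proves (\ref{eq:semi}). \qed

% ----------------------------------------------------------------

\section{Proof of the main result and concluding remarks}
\label{sec:end}

\subsection{Proof of Theorem \ref{th:main}}
The cases $k=0,1$ of (\ref{eq:jet}) give the expansion (\ref{eq:exp})
and $\nabla v=2\nabla d+O(d)$. In particular, $v$ and $\nabla v$
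extend continuously to $\overline\Omega$. The matrix
\[
M(q):=\nabla^2V_q(q)=2\nabla^2d(q)-2H(q)\,\nu(q)\otimes\nu(q)
\]
is a $C^\alpha$ function of $q\in\pa\Omega$. The case $k=2$ of
(\ref{eq:jet}) and the uniform $C^\alpha$ bound for $\nabla^2V_q$ give
\begin{equation}\label{eq:M}
|\nabla^2v(x)-M(\pi(x))|\leq Cd(x)^\alpha\quad\text{in }\Omega_{\rho/2}.
\end{equation}

Let $x,x'\in\Omega_{\rho/2}$, with $d(x')\leq d(x)$, and put
$\ell=|x-x'|$. If $\ell<d(x)/4$, then
$|\nabla^2v(x)-\nabla^2v(x')|\leq C\ell^\alpha$ by (\ref{eq:semi}).
Otherwise $d(x')\leq d(x)\leq4\ell$, so that
$|\pi(x)-\pi(x')|\leq9\ell$, and (\ref{eq:M}) gives
\[
|\nabla^2v(x)-\nabla^2v(x')|
\leq Cd(x)^\alpha+|M(\pi(x))-M(\pi(x'))|+Cd(x')^\alpha
\leq C\ell^\alpha.
\]
Thus $\nabla^2v$ extends to a $C^\alpha$ function on
$\overline\Omega_{\rho/2}$. As $v$ is smooth inside $\Omega$, we
conclude that $v\in C^{2+\alpha}(\overline\Omega)$. \qed

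\subsection{Concluding remarks}
\begin{itemize}
\item By (\ref{eq:M}), the Hessian of $v$ at a boundary point has
eigenvalues $-2\kappa_1,\dots,-2\kappa_{n-1}$ and $-2H$, where the
$\kappa_i$ are the principal curvatures. The exponent $\alpha$ in
Theorem \ref{th:main} therefore cannot be improved.
\item The identity $|\nabla V|^2=4-4hV$ makes the source term in
(\ref{eq:z}) a multiple of $Vg$, with $g$ H\"older continuous and
$g(q)=0$. This is why the same equation serves for both the comparison
and the Schauder estimate. Since the comparison is linear, one
argument covers both signs, and $A$ is subject to no smallness
condition.
\item A single term suffices in the barrier because
$\alpha(\alpha+2)<2(n-1)$ in (\ref{eq:key}). For $n=2$ this inequality
holds only if $\alpha<\sqrt3-1$; compare the extra term
$Bd^{1+\alpha}$ in the planar barrier of \cite{HS}.
\end{itemize}

% ----------------------------------------------------------------

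\end{document}
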